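# An elementary proof of the control theorem for fine Selmer groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Lim's control theorem for the fine Selmer group of an abelian variety in an arbitrary $\mathbb Z_p$-extension directly from the definition of a cocycle. Fine Selmer classes are represented by functions on a set of places, and this set is the same for every layer of the tower. Descent then amounts to asking whether a function is invariant up to constants. The same description gives short proofs of Lim's two growth formulas for fine Tate–Shafarevich groups.

## 1. Introduction

Let $p$ be a prime and $A$ an abelian variety over a number field $F$. Let $F_\infty=\bigcup F_n$ be a $\mathbb Z_p$-extension, with $[F_n:F]=p^n$, and put $\Gamma_n=\operatorname{Gal}(F_\infty/F_n)$. Let $S$ be a finite set of places containing the archimedean places, the places above $p$ and the places of bad reduction. Let $F_S$ be the maximal extension of $F$ unramified outside $S$; it contains $F_\infty$. The fine Selmer groups are

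$$R_n=\ker\Big(H^1(F_S/F_n,A[p^\infty])\to\bigoplus_{v\mid S}H^1(F_{n,v},A[p^\infty])\Big),\qquad R_\infty=\varinjlim R_n .$$

**Theorem A.** *The restriction maps $r_n\colon R_n\to R_\infty^{\Gamma_n}$ have finite kernels and cokernels, of order bounded independently of $n$. For large $n$, the isomorphism classes of $\ker r_n$ and $\operatorname{coker}r_n$ do not depend on $n$.*

There is no hypothesis on the reduction of $A$ or on the ramification of $F_\infty/F$.

### Previous proofs

The first assertion is Lim's theorem [Lim, Theorem 3.3], stated there for odd $p$. It extends earlier results for cyclotomic extensions and good reduction, such as those of Wuthrich [Wu1]. There are later versions for other extensions and representations [HKLR, KM1, KM2].

The proofs known to me follow Greenberg's treatment [G1, §3] of Mazur's control theorem [Maz]. They have four parts.

1. The snake lemma reduces the problem to the global and local restriction maps.
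2. Invariant global classes are descended using the five-term Hochschild–Serre sequence and the theorem that $\mathbb Z_p$ has cohomological dimension one.
3. Inflation–restriction, applied globally and in each local tower, identifies the kernels with groups $H^1(\mathbb Z_p,M)$.
4. These groups are computed and bounded. Lim uses duality and a rank formula over the Iwasawa algebra [Lim, Lemma 3.4]; see also [Lee, Lemma 2.0.1]. The simplest version I know uses instead the corank argument of [G1, Lemma 3.1].

### What is new

That proof is short once its tools are granted. The proof in §2 is also short, and it does not need those tools. Parts 1–3 are replaced by one observation: *every locally trivial cocycle has the form $g\mapsto gf-f$ for a function $f$ on places.* What remains of part 4 is a count in finite groups.

No inflation–restriction sequence, $H^2$, cohomology of $\mathbb Z_p$, duality or Iwasawa algebra occurs. Only two arithmetic facts are quoted.

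* **(I1)** If $K$ is a finite extension of $\mathbb Q_\ell$, the torsion subgroup of $A(K)$ is finite [Mat]. The earlier proofs use this too.
* **(I2)** Some place above $p$ ramifies in $F_\infty/F$ [Was, §13.1]. We use this only to know that a set is nonempty.

The proof includes $p=2$, and the second assertion of Theorem A comes with it. Section 3 applies the construction to the growth theorems of [Lim]. It is not needed for Theorem A.

The construction has precedents. It is a concrete form of relative group cohomology [BE], analogous to the description of compactly supported cohomology by modular symbols [AS]. That recording local trivialisations improves descent is a theme of Nekovář's Selmer complexes [Nek]. No result from those theories is used.

## 2. Proof of Theorem A

Put $D=A[p^\infty]$, $G_n=\operatorname{Gal}(F_S/F_n)$, $G=G_0$ and $H=\operatorname{Gal}(F_S/F_\infty)$. Choose $\gamma\in G$ lifting a topological generator of $G/H$, and put $\omega_n=\gamma^{p^n}-1$. Then $\omega_n$ divides $\omega_{n+1}$ in $\mathbb Z[\gamma]$. We write $M[\omega]$ for the kernel of an operator $\omega$ on $M$.

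For a place $x$ of $F_S$, let $G_{n,x}$ be its stabiliser in $G_n$. Call a continuous cocycle $G_n\to D$ *fine* if it is a coboundary on $G_{n,x}$ for every $x$ above $S$. By definition, $R_n$ is the group of fine cocycles modulo coboundaries.

Let $X$ be the set of places $x$ of $F_S$ above $S$ with $G_{0,x}\not\subset H$. It is nonempty by (I2). A nontrivial closed subgroup of $\mathbb Z_p$ is infinite and has finite index. So $X$ contains no archimedean place, and it has finitely many $H$-orbits.

Let $G$ act on functions $f\colon X\to D$ by $(gf)(x)=g\big(f(g^{-1}x)\big)$. Let $C$ be the group of functions with open stabiliser, and identify $D$ with the constant functions. Write $\partial f(g)=gf-f$, and define

$$P_n=C^{G_n},\qquad Q_n=\{f\in C:\ \partial f|_{G_n}\text{ takes values in }D\text{ and is fine}\}\big/D .$$

These groups increase with $n$. Put

$$P=\bigcup P_n,\qquad Q=\bigcup Q_n,\qquad B=P\cap D=D^H .$$

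Let $\bar P_n$ and $\bar P$ be the images of $P_n$ and $P$ in $Q$, so that $\bar P=P/B$.

**Step 1. The map $\partial$ identifies $Q_n/\bar P_n$ with $R_n$, and $Q/\bar P$ with $R_\infty$.**

Let $c$ be a fine cocycle on $G_n$. The cocycle identity says that $g*a=ga-c(g)$ is an action of $G_n$ on the set $D$. Since $c$ is fine, each $G_{n,x}$ has a fixed point $a_x$ for this action. Choose one $x$ in each $G_n$-orbit of $X$, and define $f(gx)=g*a_x$. Then $f(gy)=g*f(y)$ for all $g\in G_n$ and $y\in X$, which says exactly that $gf-f=c(g)$. The function $f$ lies in $C$ because $c$ vanishes on an open subgroup. So $Q_n\to R_n$ is onto.

For $a\in D$, we have $\partial f=\partial a$ on $G_n$ if and only if $f-a\in P_n$. So the kernel is $\bar P_n$.

These identifications respect restriction. They respect the action of $G$, since $\partial(\sigma f)(g)=\sigma\,\partial f(\sigma^{-1}g\sigma)$. Passing to the limit gives $R_\infty=Q/\bar P$.

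**Step 2. We have $P_n=P[\omega_n]$ and $Q_n=Q[\omega_n]$.**

For $m\ge n$, the group $G_n$ is generated by $G_m$ and $\gamma^{p^n}$. This proves the claim for $P$. It also shows that if $f$ represents an element of $Q_m[\omega_n]$, then $\partial f$ takes values in $D$ on all of $G_n$. It remains to see that this cocycle is fine. If $x\in X$, evaluation at $x$ gives

$$\partial f(g)=g\big(f(x)\big)-f(x)\qquad(g\in G_{n,x}).$$

At any other place $x$ above $S$ we have $G_{n,x}=G_{m,x}$, so the condition already holds.

**Step 3. The kernel and cokernel.**

Write $\omega=\omega_n$. By Step 1, $r_n$ is the natural map $Q_n/\bar P_n\to(Q/\bar P)[\omega]$. By Step 2, applying $\omega$ gives isomorphisms

$$\ker r_n=\frac{\{f\in P:\omega f\in B\}}{P_n+B}\cong\frac{B\cap\omega P}{\omega B},\qquad
\operatorname{coker}r_n=\frac{\{q\in Q:\omega q\in\bar P\}}{Q_n+\bar P}\cong\frac{\bar P\cap\omega Q}{\omega\bar P}.\tag{1}$$

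**Step 4. These groups are finite and eventually constant.**

A function in $P$ is determined by its values at representatives of the finitely many $H$-orbits. So $P$ embeds in $(\mathbb Q_p/\mathbb Z_p)^t$ for some $t$. In the same way, $P_n$ embeds in a finite product of groups $A(F_{n,x})[p^\infty]$, so it is finite by (I1).

Let $M$ be $B$ or $P$. On the finite group $M[p^k]$, the cokernel of $\omega_n$ has the same order as its kernel, which is at most $|P_n|$. Taking the union over $k$ gives $[M:\omega_nM]\le|P_n|$. Hence both groups in (1) are finite.

As $n$ increases, each of

$$B\cap\omega_nP,\qquad \omega_nB,\qquad \bar P\cap\omega_nQ,\qquad \omega_n\bar P$$

forms a descending chain of subgroups of $P$ or $\bar P$. Every proper subgroup of $\mathbb Q_p/\mathbb Z_p$ is finite, so $(\mathbb Q_p/\mathbb Z_p)^t$ and its subquotients satisfy the descending chain condition. All four chains therefore stabilise. The finite groups in (1) are thus independent of $n$ for large $n$, and in particular their orders are bounded. ∎

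## 3. Growth of fine Tate–Shafarevich groups

Let $\operatorname{Sel}_n$ be the $p^\infty$-Selmer group of $A$ over $F_n$. It contains $R_n$ and $V_n=A(F_n)\otimes\mathbb Q_p/\mathbb Z_p$. Wuthrich's fine Tate–Shafarevich group [Wu2] is

$$\text{Ж}_n=R_n/(R_n\cap V_n),$$

that is, the image of $R_n$ in $H^1(F_n,A)$. Put

$$\text{Ж}_\infty=\varinjlim\text{Ж}_n,\qquad Z=\text{Ж}_\infty^\vee,\qquad K_n=\ker(\text{Ж}_n\to\text{Ж}_\infty).$$

Here $\vee$ is the Pontryagin dual. We let $\Lambda=\mathbb Z_p[[\Gamma_0]]$ act on duals by $(\alpha u)(q)=u(\alpha q)$. This convention does not affect $\mu$- and $\lambda$-invariants.

**Theorem B.** *Suppose that every $\text{Ж}_n$ is finite.*

1. *The $\Lambda$-module $Z$ is finitely generated and torsion. For some constant $\nu'$ and all large $n$, we have $\log_p|\text{Ж}_n/K_n|=\mu(Z)p^n+\lambda(Z)n+\nu'$.*
2. *The sequence $|K_n|$ is eventually nondecreasing.*
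3. *This sequence is bounded in each of the following cases:*
   * *(a) $A(F_\infty)$ is finitely generated;*
   * *(b) $A$ has potentially good ordinary reduction at all places above $p$, and every $\text{Ш}(A/F_n)[p^\infty]$ is finite.*

*Consequently, in cases (a) and (b), there is a constant $\nu$ such that*

$$\log_p|\text{Ж}_n|=\mu(Z)p^n+\lambda(Z)n+\nu\qquad(n\gg0).$$

The torsion assertion and the last formula are Proposition 4.1 and Theorems 4.6 and 4.7 of the arXiv version of [Lim]. They are treated there through Lee's functor $\mathfrak G$ and estimates with error $O(1)$. The argument below avoids $\mathfrak G$ and gives the constant $\nu$ directly. The formula in part 1, and part 2, need neither (a) nor (b).

We use the fact that $\Lambda$ is Noetherian, together with these standard results ([Was, §§13.2–13.3], [NSW, Chapter V]).

* **(L1)** A discrete $p$-primary $\Gamma_0$-module $M$ with $M[\omega_0][p]$ finite has finitely generated dual.
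* **(L2)** If $Y$ is a finitely generated $\Lambda$-module and $Y/(\omega_n/\omega_m)Y$ is finite for all $n\ge m$, then $Y$ is torsion. For large $n$ this quotient has order $p^{\mu(Y)p^n+\lambda(Y)n+c}$, with $c$ constant.
* **(L3)** A finitely generated torsion $\Lambda$-module is killed by a nonzero polynomial in $\mathbb Z_p[\gamma]$. A finitely generated torsion-free $\Lambda$-module embeds with finite index in a free module.

In case (b) we also use, as Lim does, the classical control theorem.

* **(M)** If $A$ has potentially good ordinary reduction above $p$, then $s_n\colon\operatorname{Sel}_n\to(\varinjlim_j\operatorname{Sel}_j)^{\Gamma_n}$ has finite cokernel ([Maz], [G2, Proposition 5.1]).

**Proof of part 1.** By §2, $Q[\omega_0]=Q_0$ is an extension of $R_0$ by a finite group. Also $R_0[p]\subset\operatorname{Sel}_0[p]$ is finite. So $U=Q^\vee$ is finitely generated by (L1), and so is its submodule $Z$.

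The group $\text{Ж}_n/K_n$ is the image of $Q[\omega_n]\to\text{Ж}_\infty$. Its dual is therefore the image of $Z\to U/\omega_nU$, namely $Z/(Z\cap\omega_nU)$.

The submodules $U_n=\{u\in U:\omega_nu\in Z\}$ increase, so there is an $m$ with $U_n=U_m$ for all $n\ge m$. Put $Y=\omega_mU_m$. For $n\ge m$,

$$Z\cap\omega_nU=\omega_nU_m=(\omega_n/\omega_m)Y,\qquad\text{so}\qquad|\text{Ж}_n/K_n|=[Z:Y]\cdot[Y:(\omega_n/\omega_m)Y].$$

Both indices are finite because $\text{Ж}_n$ is. Now apply (L2), noting that $Y$ and $Z$ have the same invariants.

**Proof of part 2.** Let $N_n=\ker(Q_n\to\text{Ж}_n)$ and $N=\bigcup N_n$. By Step 2, $K_n=N[\omega_n]/N_n$. Put

$$\phi_n=\omega_{n+1}/\omega_n=1+\gamma^{p^n}+\dots+\gamma^{(p-1)p^n}.$$

The map $\partial$ is the connecting map of $0\to D\to C\to C/D\to0$, so it carries $\phi_n\colon Q_{n+1}\to Q_n$ to corestriction. Corestriction maps $V_{n+1}$ into $V_n$. Hence $\phi_n$ induces a map $K_{n+1}\to K_n$. We show that it is onto for large $n$.

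Since $N^\vee$ is Noetherian, there is an $m$ with $\omega_nN=\omega_mN$ for all $n\ge m$. For such $n$ we have $\phi_nN\supset\omega_{n+1}N=\omega_mN$ and $\phi_n\equiv p\pmod{\omega_m}$. Thus

$$\phi_nN=pN+\omega_mN .$$

This subgroup does not depend on $n$. It has finite index because $\Lambda/(p,\omega_m)$ is finite. Hence $N=N_n+\phi_nN$ for large $n$.

Given $x\in N[\omega_n]$, write $x=y+\phi_nz$ with $y\in N_n$ and $z\in N$. Then $\omega_{n+1}z=\omega_n(x-y)=0$. So $z$ defines an element of $K_{n+1}$ that maps to the class of $x$.

**Proof of part 3(a).** By inflation–restriction, $K_n\subset H^1(\Gamma_n,A(F_\infty))$. For large $n$, the group $\Gamma_n$ acts trivially on $A(F_\infty)$. This cohomology group is then $\operatorname{Hom}_{\rm cts}(\mathbb Z_p,A(F_\infty))\cong A(F_\infty)[p^\infty]$, a fixed finite group.

**Proof of part 3(b).** Put $V=\bigcup s_nV_n$ and $W=V^\vee$. By (M) and the finiteness of $\operatorname{Sel}_n/V_n$, the divisible group $s_nV_n$ has finite index in $V[\omega_n]$. So $W$ is finitely generated by (L1), and this index equals $|(W/\omega_nW)[p^\infty]|$. Since $K_n$ embeds in $s_n^{-1}(V)/V_n$,

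$$|K_n|\le|\ker s_n|\cdot|(W/\omega_nW)[p^\infty]| .$$

We have $\ker s_n\subset H^1(\Gamma_n,B)\cong B/\omega_nB$, so the first factor is bounded by Step 4. The boundedness of the second factor is due to Lee [Lee]; we include a proof.

Let $T$ be the $\Lambda$-torsion submodule of $W$, and let $h\ne0$ be a polynomial killing it. Choose $m$ so that every $p$-power root of unity that is a root of $h$ has order dividing $p^m$. Each $\omega_n$ is separable, so $\omega_m$ lies in the ideal $(h,\omega_n)$ of $\mathbb Q_p[\gamma]$. The module $(s_nV_n)^\vee$ is killed by $\omega_n$ and has no $p$-torsion. Therefore $\omega_mT$ maps to zero in it. This holds for every $n$, so $\omega_mT=0$. In particular, $T$ is finitely generated over $\mathbb Z_p$.

Embed $W'=W/T$ in $\Lambda^r$ with finite quotient $J$. For $n\ge m$, the snake lemma gives exact sequences

$$0\to T\to W/\omega_nW\to W'/\omega_nW',\qquad 0\to J[\omega_n]\to W'/\omega_nW'\to(\Lambda/\omega_n)^r .$$

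As $\Lambda/\omega_n$ is free over $\mathbb Z_p$, we obtain $|(W/\omega_nW)[p^\infty]|\le|T[p^\infty]|\cdot|J|$. This proves part 3.

In cases (a) and (b), parts 2 and 3 show that $|K_n|$ is eventually constant. The final formula now follows from part 1. ∎

## References

[AS] A. Ash and G. Stevens, *Modular forms in characteristic $\ell$ and special values of their $L$-functions*, Duke Math. J. 53 (1986), 849–868.

[BE] R. Bieri and B. Eckmann, *Relative homology and Poincaré duality for group pairs*, J. Pure Appl. Algebra 13 (1978), 277–319.

[G1] R. Greenberg, *Iwasawa theory for elliptic curves*, in Lecture Notes in Math. 1716, Springer, 1999, 51–144.

[G2] R. Greenberg, *Galois theory for the Selmer group of an abelian variety*, Compositio Math. 136 (2003), 255–297.

[HKLR] J. Hatley, D. Kundu, A. Lei and J. Ray, *Control theorems for fine Selmer groups, and duality of fine Selmer groups attached to modular forms*, arXiv:2201.10629.

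[KM1] S. Kleine and K. Müller, *Fine Selmer groups and ideal class groups*, arXiv:2110.07386.

[KM2] S. Kleine and K. Müller, *Fine Selmer groups of modular forms*, arXiv:2205.06615.

[Lee] J. Lee, *Structure of the Mordell–Weil group over the $\mathbb Z_p$-extensions*, Trans. Amer. Math. Soc. 373 (2020); arXiv:1809.10351.

[Lim] M. F. Lim, *On the control theorem for fine Selmer groups and the growth of fine Tate–Shafarevich groups in $\mathbb Z_p$-extensions*, Doc. Math. 25 (2020), 2445–2471; arXiv:2006.16447.

[Mat] A. Mattuck, *Abelian varieties over $p$-adic ground fields*, Ann. of Math. 62 (1955), 92–119.

[Maz] B. Mazur, *Rational points of abelian varieties with values in towers of number fields*, Invent. Math. 18 (1972), 183–266.

[Nek] J. Nekovář, *Selmer complexes*, Astérisque 310 (2006).

[NSW] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

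[Was] L. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.

[Wu1] C. Wuthrich, *Iwasawa theory of the fine Selmer group*, J. Algebraic Geom. 16 (2007), 83–108.

[Wu2] C. Wuthrich, *The fine Tate–Shafarevich group*, Math. Proc. Cambridge Philos. Soc. 142 (2007), 1–12.
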